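\documentclass[paper=a4]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Vect}{Vect}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\bG}{\mathbf G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\title{Functional invariants in four-parameter families of planar vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an open set of $4$-parameter families of vector fields on $S^2$ whose weak topological classification has a functional invariant. Earlier examples needed at least five parameters. Our families unfold vector fields with two separatrix loops and two parabolic cycles. The invariant is the correspondence map between the cycles, written in their time charts.

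The main building block is the numerical invariant of the separatrix graph ``glasses''. We evaluate it along arcs in the parameter space, and recover the correspondence map from its extreme values.
\end{abstract}

\section{Introduction}

Structurally stable vector fields are open and dense among all vector fields on the sphere~\cite{AP,P}, and the degeneracies met in generic $1$-parameter families were listed by Sotomayor~\cite{S}. Even these degeneracies can affect distant parts of the phase portrait. Malta and Palis~\cite{MP} observed that when a parabolic cycle or a separatrix loop disappears, the separatrices that wound onto it form an infinite series of saddle connections, now called \emph{sparkling}. If the conjugating homeomorphisms are required to depend continuously on the parameters, the classification of families has numerical~\cite{MP} and functional~\cite{R} moduli.

Arnold~\cite{AAIS} dropped this continuity requirement, and conjectured that generic families are structurally stable with respect to the resulting \emph{weak} equivalence. Ilyashenko, Kudryashov and Schurov~\cite{IKS} found an open set of $3$-parameter families with a numerical invariant; these families unfold the polycycle ``tears of the heart''. Goncharuk, Kudryashov and Solodovnikov~\cite{GKS} found two more such sets, based on the separatrix graphs ``ears'' and ``glasses''. The present state of the subject is as follows.

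\begin{description}
\item[One parameter.] Generic families are structurally stable~\cite{St,IS,GIS}.

\item[Two parameters.] The stability problem is open. Particular classes are studied, e.g., in~\cite{Du,Do}.

\item[Three parameters.] Further numerical invariants of ``tears of the heart'' were found in~\cite{GK1,IMS1}, see also~\cite{IMS2}. Goncharuk and Kudryashov~\cite{GK2} constructed families with an infinite sequence of numerical invariants, and noted that, as far as they knew, this example does not lead to functional ones.

\item[Four parameters.] There are families with any prescribed finite number of numerical invariants that survive the addition of parameters~\cite{GK2}. An unsuccessful attempt to obtain a functional invariant is described in~\cite{GK1}.

\emph{In this paper we construct an open set of $4$-parameter families with a functional invariant}, see Theorems~\ref{thm:main} and~\ref{thm:nonloc}.

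\item[Five and more parameters.] Functional invariants were first found in $6$-parameter families~\cite{IKS}. To our knowledge, the best result so far was five parameters~\cite{GK2}; another $5$-parameter example, due to Dukov and Ilyashenko, is reported there. For semilocal bifurcations, see~\cite{I}.
\end{description}

The proofs in~\cite{IKS,GKS,GK2} use equivalences that are stronger than the weak one: either the moderate equivalence, or the weak equivalence that traces separatrices. It is stated in~\cite{IKS} that the results of that paper hold for the weak equivalence as well, and it is suggested in~\cite{GKS,GK2} to achieve this by ``tagging'' parts of the phase portrait with limit cycles. We follow this suggestion and work with the weak equivalence throughout.

The functional invariants of~\cite{IKS,GK2} express one numerical invariant as a function of another along a curve of degenerate vector fields. Our construction uses just one numerical invariant, the function $\varphi$ of~\cite{GKS}. It is defined for vector fields with two separatrix loops joined by a connection, the \emph{bridge}. We borrow from~\cite{GK2} the idea of replacing the bridge by a parabolic cycle. As the cycle disappears, bridges appear at a sequence of parameter values, and the values of $\varphi$ at these points are invariants.

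The new step is to put \emph{two} parabolic cycles between the loops. Bridges then appear along a double sequence of arcs in the parameter space. After rescaling, each arc is close to the graph of the correspondence map $f$ between the cycles, and $\varphi$ is close to a linear function. The slope of this function depends on the ratio of the numbers of turns that the bridge makes around the two cycles, so all positive slopes occur in the limit. The extreme values of $\varphi$ on the arcs are invariants. They give the Legendre transform of $f$, hence $f$ itself.

\section{Preliminaries}

\subsection{Families and equivalences}

All vector fields and families are $C^\infty$-smooth, and spaces of them carry the $C^\infty$ topology. We write $\Vect$ for the space of vector fields on the oriented sphere. A \emph{non-local family} $V=\{v_\alpha\}$ is parametrized by the closed unit ball in $\bbR^k$. A \emph{local family} is a germ of a family at $\alpha=0$.

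\begin{definition}
Two vector fields are \emph{orbitally topologically equivalent} if an orientation preserving homeomorphism of $S^2$ takes the oriented orbits of the first to those of the second.

Families $V$ and $\tilde V$ are \emph{weakly equivalent} if there is a homeomorphism $h$ of their bases such that for each $\alpha$ there is an orbital topological equivalence $H_\alpha$ between $v_\alpha$ and $\tilde v_{h(\alpha)}$. For local families, $h$ is a germ with $h(0)=0$.
\end{definition}

Nothing is assumed about the dependence of $H_\alpha$ on $\alpha$. Thus our invariant is also an invariant of the stronger equivalences mentioned above. Objects related to $\tilde V$ are marked with a tilde.

\subsection{Main Theorems}

\subsubsection{Functional invariants}

For a submanifold $\bM\subset\Vect$ of codimension $4$, let $\bM^\pitchfork$ be the set of $4$-parameter local families with $v_0\in\bM$ that are transverse to $\bM$. Following~\cite{IKS}, we call $\bM$ \emph{topologically distinguished} if it has a neighbourhood in which no vector field outside $\bM$ is orbitally topologically equivalent to a vector field from $\bM$. Two functions are \emph{equal up to translations} if their graphs differ by a translation of $\bbR^2$.

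\begin{theorem}\label{thm:main}
There exist a topologically distinguished submanifold $\bM\subset\Vect$ of codimension~$4$, an open subset $\bM^\pitchfork_+\subset\bM^\pitchfork$, and, for each $v\in\bM$, an increasing diffeomorphism $f_v\colon J\to J'$ of bounded open intervals, defined up to translations, with the following properties.
\begin{enumerate}
\item Every $v\in\bM$ has an unfolding in $\bM^\pitchfork_+$.
\item If $V,\tilde V\in\bM^\pitchfork_+$ are weakly equivalent, then $f_{v_0}$ and $f_{\tilde v_0}$ are equal up to translations.
\item Let $V\in\bM^\pitchfork_+$, and let $\hat f\colon J\to J'$ be any diffeomorphism that coincides with $f_{v_0}$ outside a compact subinterval. Then $\hat f=f_{\hat v_0}$ for some $\hat V\in\bM^\pitchfork_+$. For a fixed subinterval, $\hat V$ can be taken arbitrarily close to $V$ if $\hat f$ is close enough to $f_{v_0}$.
\end{enumerate}
\end{theorem}

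We prove this theorem in Section~\ref{sec:main}. Unlike the functional invariants of~\cite{IKS,GK2}, the map $f_{v_0}$ depends only on the unperturbed vector field.

\subsubsection{Local and non-local families}

One function on an interval contains any number of germs. This gives the following statement, which was known with five parameters in place of four~\cite{GK2}.

\begin{theorem}\label{thm:nonloc}
There is a non-empty open set $\mathcal O$ of non-local $4$-parameter families of vector fields on $S^2$ with the following property. For every $d\ge1$, the weak classification of the families from $\mathcal O$ has an invariant that is a smooth germ $(\bbR,0)\to\bbR^d$, and every such germ is realized.
\end{theorem}

\begin{proof}
Restrict a family $V\in\bM^\pitchfork_+$ to a small ball, and rescale this ball to the unit one. Every family $W$ close enough to the result lies in the neighbourhood where $\bM$ is distinguished and meets $\bM$ at a single point, and the germ of $W$ at this point belongs to $\bM^\pitchfork_+$. Let $\mathcal O$ be the union of these neighbourhoods over all $V$.

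A weak equivalence of two families from $\mathcal O$ matches their points of intersection with $\bM$. So the map $f\colon J\to J'$ given by Theorem~\ref{thm:main} is an invariant up to translations. Let $x_1,\dots,x_d$ divide $J$ into $d+1$ equal parts. Then the germ of
\[
z\mapsto\bigl(\ln f'(x_1+z),\dots,\ln f'(x_d+z)\bigr)
\]
at zero is an invariant. One can prescribe a positive function $\hat f'$ arbitrarily in small enough neighbourhoods of the points $x_i$, keeping its integral and its values near the ends of $J$. Hence all germs are realized, by the last assertion of Theorem~\ref{thm:main}.
\end{proof}

\section{Parabolic cycle bifurcation}\label{sec:parabolic}

\subsection{Statement of the theorem}

A \emph{parabolic annulus} of $v_0$ is a closed annulus with no singular points and with exactly one periodic orbit, which has multiplicity two. We require that $v_0$ enters the annulus transversally through one boundary circle and leaves it transversally through the other.

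Let $\{v_\alpha\}$ be an unfolding of $v_0$. Take a cross-section to the cycle, directed towards the exit circle. After an affine change of the coordinate $x$ on it that depends smoothly on $\alpha$, the Poincar\'e map takes the form
\begin{equation}\label{eq:P}
P_\alpha(x)=x+g(x,\alpha),\qquad g(x,\alpha)=\xi(\alpha)+x^2+x^3q(x,\alpha),
\end{equation}
where $\xi$ and $q$ are smooth and $\xi(0)=0$. The annulus contains two hyperbolic cycles for $\xi<0$, one semi-stable cycle for $\xi=0$, and no cycles for $\xi>0$. In the last case all orbits cross it.

By Takens' theorem~\cite{T}, a $C^\infty$ germ $x\mapsto x+x^2+\dots$ is the time-one map of a unique germ of a $C^\infty$ vector field. Let $w(x)\partial_x$ be this field for $P_0$, and let $\psi^\pm$ be primitives of $1/w$ on $\pm x>0$. Then $\psi^\pm\circ P_0=\psi^\pm+1$. Transporting $\psi^\pm\bmod1$ along the orbits of $v_0$, we get smooth coordinates with values in $\bbR/\bbZ$ on the entrance and the exit circles. These \emph{time charts} are unique up to rotations, and time reversal changes their signs. We use them for all $\alpha$.

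Both charts are directed against the motion along the cycle. Indeed, as $x$ runs from $x_*$ to $P_0(x_*)$, the orbit of $x$ makes one more turn after the entrance if $x_*<0$, and one turn less before the exit if $x_*>0$.

\begin{theorem}\label{thm:passage}
Let $z(\alpha)$ be a smooth family of points of the entrance circle. For $\xi(\alpha)>0$, let $X(\alpha)$ be the time coordinate of the point where the orbit of $z(\alpha)$ leaves the annulus. Then there are a constant $C$ and a smooth lift of $X$ to $\bbR$ such that, as $\alpha\to0$ with $\xi>0$,
\[
X=C-\frac{\pi}{\sqrt\xi}+o(1),\qquad dX=-d\Bigl(\frac{\pi}{\sqrt\xi}\Bigr)+o(\xi^{-3/2}).
\]
\end{theorem}

For one parameter, estimates of this kind follow from the embedding theorem of~\cite{IY}, see~\cite{GIS}. We need several parameters, so we give a direct proof.

\subsection{An approximate time chart}

We work on a small fixed interval $|x|\le a$, with $\xi\ge0$. A prime denotes $\partial_x$. Here $g\asymp\xi+x^2$ and $g'=O(|x|)$, so $g'^2=O(g)$.

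For $\alpha=0$ we have $w=g-gg'/2+O(x^4)$. Hence the function $\beta(x)=1/w-1/g-g'/(2g)$, computed at $\alpha=0$, is smooth at $x=0$. Define $\omega$ and $e$ by
\[
\omega(x,\alpha)=\frac1g+\frac{g'}{2g}+\beta(x),\qquad
\int_x^{P_\alpha(x)}\omega(z,\alpha)\,dz=1+e(x,\alpha).
\]
Then $\omega\asymp1/g$ and $\omega(\cdot,0)=1/w$, so $e(\cdot,0)=0$. Write $g(x+\tau g(x))=g(x)(1+u_\tau)$. The function $u_\tau$ is smooth in $(x,\tau,\alpha)$, and $u_\tau=\tau g'+O(g)$. We have
\[
1+e=\int_0^1\frac{d\tau}{1+u_\tau}+\frac12\ln(1+u_1)+\int_x^{P_\alpha(x)}\beta(z)\,dz .
\]
This formula extends $e$ smoothly to a full neighbourhood of $(x,\alpha)=(0,0)$. The terms linear in $g'$ cancel. Therefore
\begin{equation}\label{eq:e}
e=O(g),\qquad e=O(|\alpha|),\qquad e'=O(|\alpha|),\qquad \partial_\alpha e=O(1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:passage}}

The orbit of $z(\alpha)$ meets the cross-section at a point $x_0(\alpha)$ that is smooth in $\alpha$, with $-a<x_0(0)<0$. Put $x_j=P_\alpha^j(x_0)$. Fix a compact interval $I\subset(0,a)$ whose interior contains a closed fundamental domain of $P_0$, and choose $N$ so that $x_N$ lies in the interior of $I$. Locally in $\alpha$ we can keep $N$ constant. For $j\le N$,
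\begin{equation}\label{eq:sum}
\int_{x_0}^{x_j}\omega\,dx=j+\sum_{i<j}e(x_i,\alpha).
\end{equation}

First we estimate the values. By \eqref{eq:e}, the terms with $|x_i|\le a'$ contribute $O(a')$ to the sum, because $g(x_i)=x_{i+1}-x_i$. For a fixed $a'>0$, the other terms are bounded in number and tend to zero. So the sum tends to zero. Next,
\[
\frac1g=\frac1{\xi+x^2}-\frac{q(0,\alpha)x^3}{(\xi+x^2)^2}+O(1).
\]
The second term is odd, and the bounded remainder converges for each $x\ne0$ as $\alpha\to0$. Hence $\int_{-a}^a\omega\,dx=\pi/\sqrt\xi+\mathrm{const}+o(1)$. Now \eqref{eq:sum} with $j=N$ gives
\begin{equation}\label{eq:value}
\psi^+(x_N)=N+C-\pi/\sqrt\xi+o(1).
\end{equation}
In particular, $N=O(\xi^{-1/2})$.

Now we estimate the derivatives. By \eqref{eq:P},
\[
\partial_\alpha\omega=-\frac{d\xi}{g^2}+O\Bigl(\frac{|x|}{g^2}+1\Bigr).
\]
The substitution $x=\sqrt\xi\,z$ shows that $\int_{x_0}^{x_N}g^{-2}dx=(\pi/2+o(1))\xi^{-3/2}$ and $\int_{-a}^a|x|g^{-2}dx=O(\xi^{-1})$. Differentiating \eqref{eq:sum} in $\alpha$, we get
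\[
\omega(x_j)\,dx_j=-\int_{x_0}^{x_j}\partial_\alpha\omega\,dx+\omega(x_0)\,dx_0+\sum_{i<j}\bigl(\partial_\alpha e(x_i)+e'(x_i)\,dx_i\bigr).
\]
Let $Q=\max_{j\le N}\omega(x_j)|dx_j|$. Since $\sum g(x_i)$ is bounded, the last sum is $O(N)+O(|\alpha|)Q$. Thus $Q\le O(\xi^{-3/2})+o(1)Q$, so $Q=O(\xi^{-3/2})$. Taking $j=N$, we obtain
\begin{equation}\label{eq:deriv}
\omega(x_N)\,dx_N=\tfrac\pi2\xi^{-3/2}d\xi+o(\xi^{-3/2}).
\end{equation}

Finally, $X=\Psi(x_N,\alpha)\bmod1$, where $\Psi$ is smooth for $x_N\in I$ and small $\alpha$, and $\Psi(\cdot,0)=\psi^+$. In particular, $\Psi'=(1+o(1))\omega$ on $I$. So \eqref{eq:value} and \eqref{eq:deriv} imply the theorem.\qed

\section{Vector fields with ``glasses'' and plugs}\label{sec:glasses}

In this section we prove a version of \cite[Theorem~5]{GKS} for the weak equivalence. The invariant and the synchronizing subfamily come from that paper. We add ``plugs'' to the phase portrait, which let us count the turns of separatrices without tracing them.

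\subsection{Special classes of degenerate vector fields}

\subsubsection{Plugs}

Consider the vector field
\[
\dot\theta=z\sin\theta,\qquad \dot z=z^2-\cos\theta
\]
on the annulus $\theta\in\bbR/2\pi\bbZ$, $|z|\le2$. It is the gradient of $z^3/3-z\cos\theta$. It enters through $z=-2$, leaves through $z=2$, and has a sink $(0,-1)$, a source $(0,1)$, and two saddles $(\pm\pi/2,0)$. Replace the sink by a small attracting cycle around a source, and the source by a small repelling cycle around a sink.

A \emph{plug} of a vector field is a closed annulus with transversal boundary on which the field is orbitally topologically equivalent to this modified model, and all singular points and cycles are hyperbolic. Plugs survive small perturbations, and the time reversal of a plug is a plug.

Each saddle of a plug has one separatrix coming from the entrance circle, one going to the exit circle, one coming from the repelling cycle, and one going to the attracting cycle. The two separatrices that meet the entrance circle cut it into two open arcs. The orbits that start on one of them, the \emph{passing arc}, cross the plug and define a diffeomorphism onto an open arc of the exit circle. The orbits that start on the other arc are captured by the attracting cycle.

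So an entering orbit has one of four \emph{types}:
\begin{enumerate}
\item[(0)] it passes through the plug;
\item[(1)] it ends at a saddle, and the separatrix going to the attracting cycle turns to the left;
\item[(2)] it is captured by the attracting cycle;
\item[(3)] it ends at a saddle, and the separatrix going to the attracting cycle turns to the right.
\end{enumerate}
The types occur in this cyclic order as we move along the entrance circle from right to left, looking in the direction of the flow. The type of an orbit that leaves a plug is defined by reversing time.

\subsubsection{Left and right discs}

The \emph{characteristic number} of a saddle with eigenvalues $-\mu_1<0<\mu_2$ is $\mu_1/\mu_2$. A \emph{left disc} of $v$ is a closed disc such that $v$ leaves it transversally and has the following phase portrait in it.
\begin{itemize}
\item There is a hyperbolic saddle $L$ with characteristic number $\lambda>1$ and a separatrix loop~$l$. The other two separatrices of $L$ lie outside $l$.
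\item Outside $l$ there is exactly one singular point, a hyperbolic source. The unstable separatrix $b^u$ of $L$ that does not form the loop leaves the disc. All other non-singular orbits outside $l$ come from the source, and leave the disc unless they end at $L$.
\item The orbits that run along the outer side of $l$ then follow $b^u$ on its left.
\item Inside $l$ there is a plug. Its entrance circle bounds a disc in which all orbits come from one hyperbolic source. The orbits that leave the plug fill the annulus between the plug and $l$, and wind onto $l$.
\end{itemize}
This is the usual phase portrait of an attracting saddle loop around a source, with a plug inserted around that source.

A \emph{right disc} is the mirror image of a left disc with time reversed. It contains a saddle $R$ with characteristic number $\rho<1$, a loop $r$, and an incoming separatrix $b^s$. The orbits that arrive just to the left of $b^s$ then run along the outer side of $r$.

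For a perturbed vector field, let $l^u,l^s$ and $r^u,r^s$ be the unstable and stable separatrices that formed the loops. Let $\eps$ and $\delta$ be the signed distances between them on fixed cross-sections to $l$ and $r$. We choose the signs so that $\eps>0$ if $l^u$ passes outside $l^s$, and $\delta>0$ if $r^s$ passes outside $r^u$. A left disc survives small perturbations with $\eps=0$, and a right disc survives those with $\delta=0$. Put
\[
\varphi=-\frac{\ln\rho}{\ln\lambda}.
\]

\begin{definition}
A vector field belongs to $\bG$ if the sphere is the union of a left disc, a plug and a right disc, glued in this order along their boundary circles, and $b^u=b^s$.
\end{definition}

Such a field has the separatrix graph ``glasses'' of~\cite{GKS}, with the bridge $b^u=b^s$. Let $\sigma$ be the signed distance between $b^u$ and $b^s$ on the boundary of the right disc. Locally, $\bG$ is given by $\eps=\delta=\sigma=0$.

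\begin{theorem}\label{thm:glasses}
Let $V$ and $\tilde V$ be weakly equivalent local families with $k\ge3$ parameters and $v_0,\tilde v_0\in\bG$. If $V$ is transverse to $\bG$, then $\varphi(v_0)=\varphi(\tilde v_0)$.
\end{theorem}

We do not assume that $\tilde V$ is transverse to $\bG$; this will matter in Section~\ref{sec:compare}.

\subsection{Sparkling separatrix connections}

Let an orbit of $v_\alpha$ cross the entrance circle of a plug at a point $\theta(\alpha)\in\bbR/\bbZ$, and fix a continuous lift of $\theta$ to $\bbR$. The lifts of the two ends of the passing arc cut $\bbR$ into points and open intervals. Number these pieces consecutively by integers, continuously in $\alpha$, so that a chosen lift of the passing arc gets number $0$. The \emph{index} $\kappa(\alpha)$ of the orbit is the number of the piece that contains $\theta(\alpha)$. For the exit circle the definition is similar.

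Clearly, $\kappa=4\theta+O(1)$. When we compare two families, we orient their circles by the same rule. Then orbits of the same type have indices that are congruent modulo~$4$.

\begin{lemma}\label{lem:index}
Suppose that for all $\alpha$ in some set, the chosen orbits of $v_\alpha$ and $\tilde v_{h(\alpha)}$ have the same type. Then $\tilde\kappa\circ h-\kappa$ is locally constant on this set.
\end{lemma}

\begin{proof}
The difference is divisible by $4$. In a small neighbourhood of a given point, each of the two terms differs from its value at that point by at most $1$.
\end{proof}

We use one standard estimate. Let $\Delta_\alpha$ be the correspondence map near a hyperbolic saddle, in coordinates that vanish on the separatrices, and let $\mu_1/\mu_2$ be the characteristic number for $\alpha=0$. Then
\begin{equation}\label{eq:dulac}
\frac{\ln\Delta_\alpha(x)}{\ln x}\to\frac{\mu_1}{\mu_2}\qquad\text{as } x\to0+,\ \alpha\to0.
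\end{equation}
Indeed, once the separatrices are straightened, the logarithms of the two coordinates change near the saddle at the rates $\mu_2+o(1)$ and $-\mu_1+o(1)$.

Consider any unfolding of $v_0\in\bG$. For $\eps>0$, the separatrix $l^s$ comes from the exit circle of the plug inside $l$. Extend the coordinate on this circle to an angle on an annulus that contains the circle and a neighbourhood of $l$. Lifting this angle along $l^s$, starting from the cross-section to $l$, we get a continuous lift of the exit point. Let $\kappa_L$ be the resulting index. Similarly, for $\delta>0$ let $\kappa_R$ be the index of $r^u$ in the plug inside $r$.

\begin{lemma}\label{lem:count}
As $\alpha\to0$ with $\eps>0$ and $\delta>0$,
\[
|\kappa_L|=(4+o(1))\frac{\ln(-\ln\eps)}{\ln\lambda(v_0)},\qquad
|\kappa_R|=(4+o(1))\frac{\ln(-\ln\delta)}{-\ln\rho(v_0)}.
\]
\end{lemma}

\begin{proof}
It suffices to consider $\kappa_L$. Let $z_0=\eps,z_1,\dots$ be the successive intersections of $l^s$ with the cross-section in reverse time, measured inwards from the first intersection of $l^u$. Then $z_{j+1}=\Delta_\alpha^{-1}(z_j)+\eps$, where $\Delta_\alpha$ is the correspondence map along $l$. For small $z_j$ we have $\eps\le z_j\le\Delta_\alpha^{-1}(z_j)$, so
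\[
\Delta_\alpha^{-1}(z_j)\le z_{j+1}\le2\Delta_\alpha^{-1}(z_j).
\]
Fix a small $\gamma>0$. By \eqref{eq:dulac}, there is $z_*>0$ such that for small $\alpha$, while $z_j\le z_*$, each turn decreases $\ln(-\ln z_j)$ by an amount within $\gamma$ of $\ln\lambda(v_0)$. After that, $l^s$ reaches the plug in a number of turns that is bounded in terms of $z_*$. Hence the total number of turns is $(1+o(1))\ln(-\ln\eps)/\ln\lambda(v_0)$. It differs from $|\kappa_L|/4$ by $O(1)$.
\end{proof}

\subsection{Synchronizing subfamily}

Let $\cE$ be the set of small $\alpha$ such that both unstable separatrices of some saddle of $v_\alpha$ end at one and the same saddle.

\begin{lemma}\label{lem:sync}
For any unfolding of $v_0\in\bG$, a small $\alpha$ belongs to $\cE$ if and only if $\eps>0$, $\delta>0$, $b^u=b^s$ and $l^u=r^s$. On $\cE$ we have $\ln(-\ln\eps)=\ln(-\ln\delta)+O(1)$.

If the unfolding is transverse to $\bG$, then in any neighbourhood of $0$ there are a compact set $\cE_0\subset\cE$ and connected sets $\cE_j\subset\cE$, $j\ge1$, that meet $\cE_0$ and contain points $\alpha_j\to0$.
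\end{lemma}

\begin{proof}
Every saddle except $L$ has an unstable separatrix that tends to a sink or to a cycle. Every saddle except $R$ has a stable separatrix that comes from a source or from a cycle. So for $\alpha\in\cE$ the two connections go from $L$ to $R$, that is, $\{b^u,l^u\}=\{b^s,r^s\}$.

If $\eps\le0$, then $l^u$ stays in the left disc, and if $\delta\le0$, then $r^s$ stays in the right disc. Hence $\eps,\delta>0$. Then each of the four separatrices crosses the boundary of the right disc exactly once, near the bridge of $v_0$. There $l^u$ lies to the left of $b^u$, at some distance $d_L$, and $r^s$ lies to the left of $b^s$, at some distance $d_R$. Thus $\alpha\in\cE$ if and only if $\eps,\delta>0$, $\sigma=0$ and $d_L=d_R$. By \eqref{eq:dulac}, $\ln d_L\asymp\ln\eps$ and $\ln d_R\asymp\ln\delta$. This proves the first two assertions.

In the transverse case, include $\eps,\delta,\sigma$ in a coordinate system, and consider the plane where all coordinates except $\eps$ and $\delta$ vanish. The function $d_L-d_R$ extends continuously to the quadrant $\eps,\delta\ge0$. It is positive for $\delta=0<\eps$ and negative for $\eps=0<\delta$. Fix a small $a_0>0$, and let $a_j\to0+$. In the topological rectangle $a_j\le|(\eps,\delta)|\le a_0$, $\eps,\delta\ge0$, the zero set of $d_L-d_R$ separates the two straight sides. Hence it contains a continuum $\cE_j$ that joins the two circular sides. Let $\cE_0$ be the zero set on the outer circular side.
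\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glasses}]
The definition of $\cE$ is topological, so $h(\cE)=\tilde\cE$. For $\alpha\in\cE$, the map $H_\alpha$ sends $L$ to $\tilde L$ and $R$ to $\tilde R$, since these are the beginning and the end of the double connection.

The type of $l^s$ can be read from the phase portrait. The other stable separatrix of $L$ always comes from a source. So $l^s$ is passing if both stable separatrices of $L$ come from sources, and captured if one of them comes from a cycle. Otherwise one of them comes from a saddle. Exactly one stable separatrix of that saddle comes from a cycle, and the side on which it lies determines the type. All this is preserved by $H_\alpha$. Hence $l^s$ and $\tilde l^s$ have the same type, and so do $r^u$ and $\tilde r^u$.

By Lemma~\ref{lem:index}, the functions $\tilde\kappa_L\circ h-\kappa_L$ and $\tilde\kappa_R\circ h-\kappa_R$ are locally constant on $\cE$. They are bounded on $\cE_0$ and constant on each $\cE_j$, so they are bounded along the sequence $\alpha_j$. Lemmas~\ref{lem:count} and~\ref{lem:sync}, applied to both families, give
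\[
\varphi(v_0)=\lim_{j\to\infty}\frac{|\kappa_L(\alpha_j)|}{|\kappa_R(\alpha_j)|}
=\lim_{j\to\infty}\frac{|\tilde\kappa_L(h(\alpha_j))|}{|\tilde\kappa_R(h(\alpha_j))|}=\varphi(\tilde v_0).\qedhere
\]
\end{proof}

\section{Vector fields with two loops and two parabolic cycles}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Section~\ref{sec:class} describes $\bM$ and $f_v$, and verifies everything except the invariance of $f_v$. Section~\ref{sec:arcs} studies the arcs in the parameter space along which ``glasses'' appear. In Sections~\ref{sec:compare} and~\ref{sec:legendre} we compare these arcs for two equivalent families.

\subsection{The manifold and the invariant}\label{sec:class}

\begin{definition}
A vector field belongs to $\bM$ if the sphere is the union of five blocks,
\[
\text{left disc}\to\text{parabolic annulus}\to\text{plug}\to\text{parabolic annulus}\to\text{right disc},
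\]
where the exit circle of each block is the entrance circle of the next one, and the left disc lies to the left of both parabolic cycles.
\end{definition}

Such fields exist, since the blocks can be glued along their transversal boundaries. We call the third block the \emph{middle plug}. Its entrance circle carries the time chart of the first parabolic cycle, and its exit circle carries the time chart of the second one. The cycles are oriented in the same way, so the correspondence map of the middle plug is increasing in these charts. Let
\[
f=f_v\colon J\to J'
\]
be its lift to $\bbR$. It is defined up to translations.

Let $\xi$ be the function \eqref{eq:P} for the first annulus, and let $\eta$ be the similar function for the second annulus with time reversed. Near a field $v\in\bM$, the set $\bM$ is given by
\begin{equation}\label{eq:M}
\eps=\delta=\xi=\eta=0.
\end{equation}
Perturbations supported near a regular point of one loop or of one parabolic cycle change these four functions independently and do not change $\varphi$. A perturbation near $L$ changes $\varphi$. So $\eps,\delta,\xi,\eta,\varphi$ have independent differentials. In particular, $\bM$ has codimension~$4$.

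For fields close to $v$, no orbit crosses a boundary circle of a disc, an annulus or a plug twice. So the only possible separatrix loops are $l$ and $r$. If both survive, the only cycles are the six cycles of the three plugs and those in the parabolic annuli. Thus \eqref{eq:M} holds if and only if the field has two separatrix loops and two semi-stable cycles. Hence $\bM$ is topologically distinguished.

For $V\in\bM^\pitchfork$, we use $(\eps,\delta,\xi,\eta)$ as parameters. Put $\Pi=\{\eps=\delta=0\}$ and
\[
A=\pi^2\frac{\partial\varphi}{\partial\xi}(0),\qquad B=\pi^2\frac{\partial\varphi}{\partial\eta}(0).
\]
Let $\bM^\pitchfork_+$ be the set of families with $A>0$ and $B>0$. This set is open. Since the five differentials above are independent, every $v\in\bM$ has an unfolding in it.

To prove the third assertion of Theorem~\ref{thm:main}, extend $\chi=\hat f\circ f^{-1}$ by the identity to the whole exit circle of the middle plug. Take a thin collar of this circle inside the plug, and identify it with $S^1\times[0,1]$ using the flow of $v_0$. Replace $v_0$ in the collar by the suspension of an isotopy from the identity to $\chi$ that is stationary near the ends. Add the same correction to all fields $v_\alpha$. This changes neither the time charts nor $\eps,\delta,\xi,\eta,\varphi$, and replaces $f$ by $\hat f$. The correction is small if $\chi$ is close to the identity.

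It remains to prove the following explicit form of the second assertion.

\begin{theorem}\label{thm:explicit}
If $V,\tilde V\in\bM^\pitchfork_+$ are weakly equivalent, then $\varphi(v_0)=\varphi(\tilde v_0)$, $A=\tilde A$, $B=\tilde B$, and $f$ and $\tilde f$ are equal up to translations.
\end{theorem}

\subsection{Arcs of sparkling bridges}\label{sec:arcs}

Let $Z\subset\Pi$ be a small square $0<\xi,\eta<a$. For $\alpha\in Z$, both loops survive and both parabolic cycles disappear. Put
\[
s=\pi/\sqrt\xi,\qquad t=\pi/\sqrt\eta .
\]
Let $X(\alpha)$ be the time coordinate of $b^u$ on the entrance circle of the middle plug, and $Y(\alpha)$ that of $b^s$ on its exit circle. Apply Theorem~\ref{thm:passage} to the first annulus, and to the second one with time reversed. After rotating the two time charts, we get lifts such that
\begin{equation}\label{eq:XY}
X=-s+o(1),\quad dX=-ds+o(s^3),\qquad Y=t+o(1),\quad dY=dt+o(t^3).
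\end{equation}
Here the norms of the differentials are taken in the coordinates $\xi,\eta$.

Let $f_\alpha\colon J_\alpha\to J'_\alpha$ be the lift of the correspondence map of the middle plug for $v_\alpha$ that is close to $f$. For integers $m,n$, put
\[
x=X+m,\qquad y=Y-n,\qquad
\cC_{m,n}=\{\alpha\in Z\mid x\in J_\alpha,\ y=f_\alpha(x)\}.
\]
The union of the sets $\cC_{m,n}$ is the set of $\alpha\in Z$ with $b^u=b^s$. For these $\alpha$ we have $v_\alpha\in\bG$, because the former parabolic annuli can be attached to the two discs. Define
\[
\Phi_{m,n}(\alpha)=\frac{n^3}{2B}\Bigl(\varphi(v_\alpha)-\varphi(v_0)-\frac A{m^2}-\frac B{n^2}\Bigr),
\]
and let $\Lambda$ be the closure of the graph of $f$.

\begin{lemma}\label{lem:arcs}
Let $m,n\to\infty$ so that $An^3/(Bm^3)\to p\in(0,\infty)$. Then the following holds.
\begin{enumerate}
\item[(a)] Uniformly on $\cC_{m,n}$, the distance from $(x,y)$ to $\Lambda$ tends to zero, and $\Phi_{m,n}=px-y+o(1)$.
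\item[(b)] Let $I\subset J$ be a compact interval. For large $m$, the part of $\cC_{m,n}$ where $x\in I$ is a smooth arc parametrized by $x\in I$. Along it, $\Phi_{m,n}\to px-f(x)$ in $C^1(I)$.
\item[(c)] For large $m$, the family $V$ is transverse to $\bG$ at all points of this arc.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $x$ and $y$ are bounded on $\cC_{m,n}$. By \eqref{eq:XY}, this set lies in a box $|s-m|\le T$, $|t-n|\le T$, where $T$ is a large constant. In this box, $\alpha\to0$, and the derivatives of $\alpha$ in $s$ and $t$ are $O(m^{-3})$. Hence \eqref{eq:XY} implies that
\[
(x,y)-(m-s,\;t-n)\to0
\]
in $C^1$ with respect to $(s,t)$. Thus for large $m$ the functions $x,y$ are coordinates on the box, and their range contains a fixed rectangle around $\Lambda$.

By Taylor's formula in $(\xi,\eta)$,
\[
\varphi(v_\alpha)=\varphi(v_0)+\frac A{s^2}+\frac B{t^2}+O(m^{-4})
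=\varphi(v_0)+\frac A{m^2}+\frac B{n^2}+\frac{2A(m-s)}{m^3}-\frac{2B(t-n)}{n^3}+O(m^{-4}),
\]
and the remainders obey the same bound after one differentiation in $s$ or $t$. Therefore $\Phi_{m,n}\to px-y$ in $C^1$ with respect to $(x,y)$.

The maps $f_\alpha$ are increasing, they converge to $f$ on compact subsets of $J$, and the ends of $J_\alpha$ and $J'_\alpha$ converge to those of $J$ and $J'$. So their graphs converge to $\Lambda$. This proves (a).

For $x$ in a neighbourhood of $I$, the map $f_\alpha(x)$ is smooth in $(x,\alpha)$. Hence $\sigma=y-f_\alpha(x)$, as a function of $(x,y)$, tends to $y-f(x)$ in $C^1$. Now (b) follows from the implicit function theorem. Moreover, $d\sigma$ does not vanish on the tangent plane to $\Pi$. So $d\eps$, $d\delta$, $d\sigma$ are independent, which is (c).
\end{proof}

\subsection{Comparing two families}\label{sec:compare}

Let $V$ and $\tilde V$ be as in Theorem~\ref{thm:explicit}.

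\begin{lemma}\label{lem:match}
One can choose the lift $\tilde f$ so that $h(\cC_{m,n})=\tilde\cC_{m,n}$ for all large $m$ and $n$.
\end{lemma}

\begin{proof}
A small $\alpha$ belongs to $\Pi$ if and only if $v_\alpha$ has two separatrix loops. Then $\xi,\eta>0$ if and only if $v_\alpha$ has exactly six cycles. So $h$ maps the germ of $Z$ at zero onto the germ of $\tilde Z$, and we may assume that $h(Z)\subset\tilde Z$.

Let $\alpha\in Z$. Some orbits wind onto $l$ in forward time, and none wind onto $r$. Hence $H_\alpha$ sends $l$ to $\tilde l$ and $r$ to $\tilde r$, and therefore $b^u$ to $\tilde b^u$ and $b^s$ to $\tilde b^s$.

The type of $b^u$ in the middle plug can be read from the phase portrait. It is passing if $b^u$ ends at a sink or at a saddle with a loop, and captured if $b^u$ tends to a cycle. Otherwise $b^u$ ends at a saddle without a loop. Exactly one unstable separatrix of that saddle tends to a cycle, and the side to which it turns determines the type. So $b^u$ and $\tilde b^u$ have the same type, and similarly for $b^s$ and $\tilde b^s$.

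Let $\kappa_1$ and $\kappa_2$ be the indices of $b^u$ and $b^s$ defined by the lifts $X$ and $Y$, where $J_\alpha$ and $J'_\alpha$ have number $0$. The time charts of the two families are oriented by the same rule, because the orientation of the cycles is fixed in the definition of $\bM$. The square $Z$ is connected. By Lemma~\ref{lem:index}, the differences $\tilde\kappa_i\circ h-\kappa_i$ are constant on $Z$, and they are divisible by $4$. Translating $\tilde J$ and $\tilde J'$ by integers, we make them zero. It remains to note that
\[
\cC_{m,n}=\{\alpha\in Z\mid b^u=b^s,\ \kappa_1=-4m,\ \kappa_2=4n\},
\]
and that the sets $\cC_{m,n}$, $\tilde\cC_{m,n}$ shrink to $0$ as $m,n\to\infty$.
\end{proof}

Let $\alpha$ be a point of an arc from Lemma~\ref{lem:arcs}(b). The germ of $V$ at $\alpha$ is transverse to $\bG$ and weakly equivalent to the germ of $\tilde V$ at $h(\alpha)$, and $\tilde v_{h(\alpha)}\in\bG$. Theorem~\ref{thm:glasses} gives
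\begin{equation}\label{eq:phi}
\varphi(v_\alpha)=\varphi(\tilde v_{h(\alpha)}).
\end{equation}
By Lemma~\ref{lem:arcs}(a), the functions $\Phi_{m,n}$ and $\tilde\Phi_{m,n}$ are bounded on $\cC_{m,n}$ and $\tilde\cC_{m,n}$. So for $n=m$, and also for $n=2m$,
\[
\varphi(v_0)+\frac A{m^2}+\frac B{n^2}=\varphi(\tilde v_0)+\frac{\tilde A}{m^2}+\frac{\tilde B}{n^2}+O(m^{-3}).
\]
Hence $\varphi(v_0)=\varphi(\tilde v_0)$, $A=\tilde A$ and $B=\tilde B$. Therefore the number $p$ in Lemma~\ref{lem:arcs} is the same for both families, and \eqref{eq:phi} becomes
\begin{equation}\label{eq:Phi}
\Phi_{m,n}=\tilde\Phi_{m,n}\circ h\qquad\text{on the arcs from Lemma~\ref{lem:arcs}(b).}
\end{equation}
Every $p>0$ is the limit of $An^3/(Bm^3)$ along some sequence of pairs $(m,n)$. Also, everything we have proved is symmetric in $V$ and $\tilde V$.

\begin{lemma}\label{lem:tangent}
We have $J=\tilde J$ and $J'=\tilde J'$. If $f''(x_*)\ne0$, then the tangent line to $\Lambda$ at $(x_*,f(x_*))$ either is tangent to $\tilde\Lambda$ at an interior point, or passes through an endpoint of $\tilde\Lambda$.
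\end{lemma}

\begin{proof}
Fix $p>0$ and $x\in J$, and consider the points of $\cC_{m,n}$ with this value of $x$. By \eqref{eq:Phi} and Lemma~\ref{lem:arcs}, the number $px-f(x)$ is a value of the function $px-y$ on $\tilde\Lambda$. By compactness and symmetry, this linear function has the same range on $\Lambda$ and on $\tilde\Lambda$. Dividing it by $p$ and letting $p\to\infty$, we get $J=\tilde J$. Letting $p\to0$, we get $J'=\tilde J'$.

Now let $f''(x_*)\ne0$ and $p=f'(x_*)$. The function $px-f(x)$ has a strict local extremum at $x_*$. By Lemma~\ref{lem:arcs}(b), the restriction of $\Phi_{m,n}$ to $\cC_{m,n}$ has a local extremum at a point $\alpha_{m,n}$ whose coordinate $x$ tends to $x_*$. By Lemma~\ref{lem:match} and \eqref{eq:Phi}, the point $h(\alpha_{m,n})$ is a local extremum of $\tilde\Phi_{m,n}$ on $\tilde\cC_{m,n}$.

Along a subsequence, the coordinates of $h(\alpha_{m,n})$ tend to a point $(\tilde x,\tilde y)\in\tilde\Lambda$, and
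\[
p\tilde x-\tilde y=px_*-f(x_*)
\]
by Lemma~\ref{lem:arcs}(a). So this point lies on the tangent line in question. If it is not an endpoint of $\tilde\Lambda$, apply Lemma~\ref{lem:arcs}(b) to $\tilde V$ on an interval around $\tilde x$. The derivative of $\tilde\Phi_{m,n}$ along the arc vanishes at $h(\alpha_{m,n})$, so $\tilde f'(\tilde x)=p$.
\end{proof}

\subsection{Recovering the correspondence map}\label{sec:legendre}

Let $I\subset J$ be an open interval on which $f''\ne0$. For $p\in f'(I)$, let $x(p)\in I$ be the point where $f'=p$. The Legendre transform $\cL(p)=p\,x(p)-f(x(p))$ satisfies $\cL'(p)=x(p)$. Let $\tilde\cL_j$ be the Legendre transforms of the restrictions of $\tilde f$ to the components of $\{\tilde f''\ne0\}$. There are at most countably many of them.

At most two tangent lines to the graph of $f|_I$ pass through a given point. By Sard's theorem, almost every $p$ is a regular value of $\tilde f'$. So Lemma~\ref{lem:tangent} shows that for almost every $p\in f'(I)$ we have $\cL(p)=\tilde\cL_j(p)$ for some $j$.

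Each set $\{\cL=\tilde\cL_j\}$ has at most countably many isolated points, and $\cL'=\tilde\cL_j'$ at all its other points. Hence for almost every $p$ the two points of tangency coincide, and $f(x(p))=\tilde f(x(p))$. By continuity, $f=\tilde f$ on $I$.

By symmetry, $f=\tilde f$ on the open set $\{f''\ne0\}\cup\{\tilde f''\ne0\}$. Outside this set both second derivatives vanish. So $f''=\tilde f''$ on all of $J$, and $f-\tilde f$ is affine. Both maps are increasing and take $J$ onto $J'$, so $f-\tilde f$ tends to zero at both ends of $J$. Therefore $f=\tilde f$.

This proves Theorem~\ref{thm:explicit}, and with it Theorems~\ref{thm:main} and~\ref{thm:nonloc}.\qed

\section{Open questions}

We do not know whether four is the least possible number of parameters.
\begin{enumerate}
\item Is there an open set of $3$-parameter families with a functional invariant? Our method needs vector fields with ``glasses'' to fill arcs in the parameter space, and in a generic $3$-parameter family they are isolated.
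\item Is there a submanifold of finite codimension with a functional invariant that survives the addition of any number of parameters? A related problem is posed in~\cite[Section~5]{GKS}. Our proof does not give such an invariant: with an extra parameter along which $\varphi$ varies, the extreme values that we use disappear.
\end{enumerate}

\end{document}
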